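# The q-heat flow as the unique Wasserstein gradient flow of the Rényi entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kell showed that the $q$-heat flow is a gradient flow of the Rényi entropy in the $p$-Wasserstein space when the entropy is $K$-convex and $p<(3+\sqrt5)/2$. For $p>2$ he needed further regularity of the space, and the converse remained conditional. We prove the full identification, including uniqueness, for every $p\in(1,\infty)$. We then remove convexity: the identification holds on every compact doubling space with a Poincaré inequality if $p\le 2+1/N$, where $N\ge2$ is a doubling exponent. This range is sharp for uniqueness of solutions of the energy dissipation inequality.

## 1. Introduction

### Setting

Let $1<p<\infty$ and $q=p/(p-1)$. Let $(X,d)$ be complete and separable, and let $m$ be a Borel probability measure with full support and finite $p$-th moment. Write $(\mathcal P_p,W)$ for the $p$-Wasserstein space with its usual normalisation. A *density* is a function $\rho\ge0$ with $\rho m\in\mathcal P_p$. Integrals over $X$ are against $m$ unless indicated otherwise.

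Put $U(s)=\frac{s^{3-p}}{(3-p)(2-p)}$, with $U(s)=s\log s$ for $p=2$ and $U(s)=-\log s$ for $p=3$. Thus $U''(s)=s^{1-p}$. For a Lebesgue decomposition $\mu=\rho m+\mu^s$, the Rényi entropy and its descending slope are
$$\mathcal U(\mu)=\int U(\rho)+U'(\infty)\mu^s(X),\qquad S(\mu)=\limsup_{\nu\to\mu}\frac{(\mathcal U(\mu)-\mathcal U(\nu))_+}{W(\mu,\nu)},$$
with $S=\infty$ where $\mathcal U=\infty$.

Let $|Du|$ be the minimal $q$-relaxed gradient and $\mathrm{Ch}(u)=\frac1q\int|Du|^q$. The *$q$-heat flow* $H_t$ is the $L^2$-gradient flow of $\mathrm{Ch}$, extended by continuity to $L^1$. The Fisher information is
$$F(\rho)=\int_{\{\rho>0\}}|D\rho|^q\rho^{1-p}.$$
Here $|D\rho|$ is defined through the truncations $\rho\wedge k$, and $F(\rho)=\infty$ if one of them has infinite energy.

A locally absolutely continuous curve $(\mu_t)_{t\ge0}$ in $\mathcal P_p$ with $\mathcal U(\mu_0)<\infty$ is *dissipative* if
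$$\mathcal U(\mu_t)+\int_0^t\Big(\frac1p|\dot\mu_r|^p+\frac1qS(\mu_r)^q\Big)dr\le\mathcal U(\mu_0)\qquad\text{for all }t.\tag{1.1}$$
It is a *gradient flow* if equality always holds. We say that **identification holds** on $X$ if:

- **(a)** $S$ is a strong upper gradient of $\mathcal U$, and $S(\rho m)^q=F(\rho)$ for every density of finite entropy;
- **(b)** for every density $f_0$ of finite entropy, $(H_tf_0)m$ is a gradient flow;
- **(c)** it is the only dissipative curve starting at $f_0m$.

Competitors in (c) may have singular parts.

### Previous results

For $p=2$, following Jordan–Kinderlehrer–Otto [JKO], Ambrosio–Gigli–Savaré [AGS2] proved identification whenever $S$ is a lower semicontinuous upper gradient, in particular on $CD(K,\infty)$ spaces. Without convexity, the correspondence between the two flows is known in special geometries: Heisenberg groups (Juillet [J]), Carnot groups (Ambrosio–Stefani [AS]), and domains made convex by conformal changes (Lierl–Sturm [LS]). Casteras–Flaim–Monsaingeon [CFM] treat smooth non-convex domains using heat-flow gradient estimates.

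For $p\ne2$, the best result I know on metric measure spaces is Kell's [K]. He proves (b) for $f_0\in L^2$ when $\mathcal U$ is $K$-convex and $p<(3+\sqrt5)/2$. He assumes that the one-sided slopes of Lipschitz functions agree a.e. For $p>2$ his proof also needs $X$ compact and Ahlfors $n$-regular with $n(p-2)<1$.

Kell obtains uniqueness only if $S^q$ is convex under linear interpolation, using Gigli's argument [G]. He verifies this for $p\le2$. For $p>2$ the integrand of $F$ is not convex.

On bounded convex Euclidean domains, Caillet–Santambrogio [CS] prove existence results and a chain rule for all $p$. Their chain rule concerns curves of absolutely continuous measures, and requires an additional gradient bound when McCann's condition fails.

### New results

**Theorem 1.** Let $1<p<\infty$. If $\mathcal U$ is $K$-geodesically convex on $\mathcal P_p$ for some $K\in\mathbb R$, then identification holds.

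Thus Kell's linear convexity hypothesis, his restriction on $p$, the assumption on slopes, compactness, Ahlfors regularity and the $L^2$ condition are all unnecessary.

Write $u_B$ for the mean of $u$ on $B$, and $\operatorname{lip}u$ for the pointwise Lipschitz constant.

**Theorem 2.** Let $X$ be compact and $N\ge2$. Suppose there is $C\ge1$ such that, for all $x$, all $0<r\le R$ and all Lipschitz $u$, with $B=B(x,r)$,
$$\frac{m(B(x,R))}{m(B)}\le C\Big(\frac Rr\Big)^N,\qquad \big(|u-u_B|\big)_B\le Cr\big((\operatorname{lip}u)^q\big)_{B(x,Cr)}^{1/q}.$$
If $1<p\le2+1/N$, then identification holds. Moreover, there is $C'$ such that, whenever both entropies are finite,
$$\mathcal U(\rho m)-\mathcal U(\nu)\le C'F(\rho)^{1/q}\,W(\rho m,\nu).\tag{1.2}$$

To my knowledge this is new even for the Boltzmann entropy ($p=2$), where the value of $N$ is irrelevant. It covers closures of bounded connected Lipschitz domains and compact connected sub-Riemannian manifolds. For $p\neq2$ it also covers compact $CD(K,N)$ spaces with $K<0$.

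**Theorem 3.** Let $X=[0,1]^n$, $n\ge2$, with Lebesgue measure, and let $p>2+1/n$. There is a dissipative curve that starts at a density of finite entropy and has atoms for a set of times of positive measure. Also, $S$ is not a strong upper gradient. Hence identification holds on the cube if and only if $p\le2+1/n$.

Both positive results rest on the following criterion.

**Theorem 4.** Let $1<p<\infty$. Suppose that, for all $\mu,\nu$ of finite entropy with $S(\mu)<\infty$,
$$\mathcal U(\mu)-\mathcal U(\nu)\le C\big(1+S(\mu)+W(\mu,\nu)\big)W(\mu,\nu).\tag{G}$$
Then $S$ is a strong upper gradient. Every dissipative curve starting at a measure $f_0m$ is a gradient flow and equals $(H_tf_0)m$.

**Scope.** We do not treat infinite reference measures. The proof of the slope formula in [K] also uses a finite measure, together with densities in $\mathcal P_p$ that are bounded away from zero. The curve in Theorem 3 satisfies (1.1) strictly, so we make no claim about uniqueness among curves satisfying equality in that range.

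## 2. Preliminaries

Constants $C$ may change from line to line. For a finite measure $\gamma$ on $X\times X$, put $\|\gamma\|=(\int d^p\,d\gamma)^{1/p}$.

**Convex integrals.** Let $e:[0,\infty)\to(-\infty,\infty]$ be convex, lower semicontinuous (l.s.c.) and finite on $(0,\infty)$. For bounded continuous $G\ge0$, the functional
$$\mu\mapsto\int Ge(\rho)+e'(\infty)\int G\,d\mu^s\tag{2.1}$$
is weakly l.s.c. [LMS, §2]. For $G=1$ we call it $\mathcal E_e$. Jensen's inequality gives $\mathcal U\ge U(1)$.

**Averaging.** For $\varepsilon>0$, a maximal $\varepsilon/2$-separated set gives a countable Borel partition $(A_i)$ of $X$ with $\operatorname{diam}A_i\le\varepsilon$ and $m(A_i)>0$. Given $\mu\in\mathcal P_p$, let $\bar\rho=\mu(A_i)/m(A_i)$ on $A_i$. Then $W(\bar\rho m,\mu)\le\varepsilon$ and $\mathcal E_e(\bar\rho m)\le\mathcal E_e(\mu)$. If $\mu=\rho m$, then $\bar\rho\to\rho$ in $L^1$ as $\varepsilon\to0$.

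**Absolute continuity.** The global slope of an l.s.c. functional is a strong upper gradient [AGS1, Theorem 1.2.5]. We use this as follows.

**(AC)** Let $Y$ be the image of an absolutely continuous curve $\mu_t$ on a compact interval, with $\int S(\mu_t)|\dot\mu_t|\,dt<\infty$. If $\mathcal E$ is l.s.c. on $Y$ and $\mathcal E(\mu)-\mathcal E(\nu)\le C(1+S(\mu))W(\mu,\nu)$ on $Y$, then $\mathcal E(\mu_t)$ is absolutely continuous.

**Sobolev calculus.** Let $\mathcal D$ be the space of bounded functions with finite $\mathrm{Ch}$. Put $\operatorname{lip}_au(x)=\lim_{r\to0}\operatorname{Lip}(u|_{B(x,r)})$. We use locality, subadditivity, the chain rule for $|Du|$, and two further facts [AGS3, ACD].

- **(S1)** If $u\in\mathcal D$ and $a\le u\le b$, there are Lipschitz functions $a\le u_i\le b$ with $u_i\to u$ in $L^2$ and $\operatorname{lip}_au_i\to|Du|$ in $L^q$.
- **(S2)** The set $\{(u,G)\in L^2\times L^q:\mathrm{Ch}(u)<\infty,\ |Du|\le G\}$ is closed and convex. It contains $(u,\operatorname{lip}u)$ for bounded Lipschitz $u$.

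Together they give, for $\Psi\in C^1$ and $u,v\in\mathcal D$,
$$|D\Psi(u,v)|\le|\partial_1\Psi(u,v)||Du|+|\partial_2\Psi(u,v)||Dv|.\tag{2.2}$$
Also, $F$ is l.s.c. in $L^1$. Indeed, $\int|D(\rho\wedge k)|^q\le k^{p-1}F(\rho)$, and when these truncations lie in $\mathcal D$,
$$F(\rho)=\sup_k\int|D\Phi_k(\rho)|^q,\qquad\text{where }\Phi_k'(s)=s^{(1-p)/q}1_{[1/k,k]}(s).$$

**Heat flow.** We use the following facts from [AGS3, §§6–7] and [K, §3]. The semigroup $H_t$ preserves mass, order and constants, and contracts $L^1$. For $f_0\in L^2$, the curve $f_t=H_tf_0$ is continuous in $L^2$ and locally Lipschitz for $t>0$. Its energy is finite and nonincreasing for $t>0$, and $-\partial_tf_t\in\partial\mathrm{Ch}(f_t)$ a.e.

If $f_0$ is a density bounded above and away from zero, then $\mu_t=f_tm$ is absolutely continuous and
$$\mathcal U(\mu_0)-\mathcal U(\mu_t)=\int_0^tF(f_r)\,dr,\qquad|\dot\mu_t|^p\le F(f_t)\ \text{ a.e.}\tag{2.3}$$
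The inequality is Kuwada's lemma.

**Truncation.** For a density $\rho$ of finite entropy, let $\rho^{[k]}$ be $(\rho\wedge k)\vee k^{-1}$, normalised to mass one. By dominated convergence, $\rho^{[k]}\to\rho$ in $L^1$, in $W$ and in entropy. Moreover $\limsup_kF(\rho^{[k]})\le F(\rho)$.

**Lemma 2.1.** For every density $f_0$ of finite entropy, $\mu_t=(H_tf_0)m$ is locally absolutely continuous and satisfies (1.1) with $F(H_rf_0)$ in place of $S(\mu_r)^q$.

*Proof.* By (2.3), this holds for $f_0^{[k]}$. The corresponding flows converge in $L^1$, uniformly in time. Their metric speeds are bounded in $L^p(0,t)$. Any weak limit of the speeds bounds the speed of $\mu$, because $W$ is weakly l.s.c. Conclude by lower semicontinuity of $\mathcal U$ and $F$, and Fatou's lemma. ∎

The next lemma adapts [AGS2, Theorem 7.4] to singular measures.

**Lemma 2.2.** If $S(\mu)<\infty$, there are densities $\rho_i$ of finite entropy with $\rho_im\to\mu$ in $W$ and $\limsup_iF(\rho_i)\le S(\mu)^q$. If $\mu=\rho m$, then $F(\rho)\le S(\mu)^q$.

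*Proof.* Fix $L>S(\mu)$. For $t>0$, averaging gives a density $g$ with $W(gm,\mu)\le t^2$ and $\mathcal U(gm)\le\mathcal U(\mu)$. Put $\nu_s=(H_sg)m$ and $w=W(\nu_0,\nu_t)$.

By Lemma 2.1, $\sup_{s\le t}W(\nu_s,\mu)\to0$ as $t\to0$. For small $t$, the same lemma and the inequalities of Hölder and Young give
$$\frac{w^p}{pt^{p-1}}+\frac1q\int_0^tF(H_sg)\,ds\le\mathcal U(\mu)-\mathcal U(\nu_t)\le L(t^2+w)\le Lt^2+\frac{w^p}{pt^{p-1}}+\frac{tL^q}q.$$
So $F(H_sg)\le L^q+qLt$ for some $s\le t$. Let $t\to0$ and then $L\downarrow S(\mu)$.

If $\mu=\rho m$, take $g=\rho$ and use lower semicontinuity of $F$. ∎

**Lemma 2.3.** Let $\psi$ be bounded and Lipschitz, and let $\alpha$ be a finite measure. If $\gamma_i$ has first marginal at most $\alpha$ and $\|\gamma_i\|\le w_i\to0$, then
$$\int|\psi(x)-\psi(y)|\,d\gamma_i\le\big(\|\operatorname{lip}\psi\|_{L^q(\alpha)}+o(1)\big)w_i.$$

*Proof.* Let $L_r(x)=\sup_{0<d(x,y)<r}|\psi(x)-\psi(y)|/d(x,y)$. The integral is at most $\|L_r\|_{L^q(\alpha)}w_i+2\|\psi\|_\infty(w_i/r)^p$. Divide by $w_i$, let $i\to\infty$, and then let $r\to0$. ∎

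## 3. A balancing lemma

The following construction replaces geodesic interpolation. Its variational step is the load-balancing principle of Hajek [H], applied here to a transport plan.

**Lemma 3.1.** Let $\mu,\nu\in\mathcal P_p$, and let $\bar\rho,\bar\sigma$ be their averages at scale $\varepsilon$. There are random points $x,y,z$, with laws $\bar\rho m$, $\bar\sigma m$ and $\lambda=\tau m$, such that almost surely
$$z\in\{x,y\},\qquad\tau(z)=\min\{\tau(x),\tau(y)\},$$
and $(\mathbb E\,d(x,y)^p)^{1/p}\le W(\mu,\nu)+2\varepsilon$. Moreover, for every $e$ as in (2.1),
$$W(\mu,\lambda)\le W(\mu,\nu)+3\varepsilon,\qquad\mathcal E_e(\lambda)\le\min\{\mathcal E_e(\mu),\mathcal E_e(\nu)\}.\tag{3.1}$$

*Proof.* Let $\gamma$ be an optimal plan. Choose $(i,j)$ with probability $\gamma_{ij}=\gamma(A_i\times A_j)$. Then choose $x\in A_i$ and $y\in A_j$ according to the normalised restrictions of $m$. Independently of these positions, put $z=x$ with probability $\theta_{ij}$, and $z=y$ otherwise. The distance bounds hold for all choices of $\theta_{ij}\in[0,1]$.

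The density $\tau$ has a constant value $\tau_i$ on $A_i$. The function $\sum_im(A_i)\exp(-\tau_i)$ is continuous on the compact product space of all $(\theta_{ij})$. Choose a minimiser. The partial derivative in $\theta_{ij}$ is
$$\gamma_{ij}\big(\exp(-\tau_j)-\exp(-\tau_i)\big).$$
So, when $\gamma_{ij}>0$, we have $\theta_{ij}=0$ if $\tau_i>\tau_j$, and $\theta_{ij}=1$ if $\tau_i<\tau_j$. This proves the formula for $\tau(z)$.

For convex Lipschitz $e$, with right derivative $e'$,
$$\int\big(e(\bar\rho)-e(\tau)\big)\ge\int e'(\tau)(\bar\rho-\tau)=\mathbb E\big[e'(\tau(x))-e'(\tau(z))\big]\ge0.$$
The same holds for $\bar\sigma$. A general $e$ is an increasing limit of convex Lipschitz functions, and averaging does not increase $\mathcal E_e$. ∎

## 4. Proof of Theorem 4

By (G) and (AC), $\mathcal U$ is absolutely continuous along curves with $\int S|\dot\mu|\,dt<\infty$. Its derivative is bounded a.e. by $S|\dot\mu|$ in absolute value, by the definition of $S$. Thus $S$ is a strong upper gradient.

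Let $\mu_t=\rho_tm+\mu_t^s$ be dissipative, with $\mu_0=f_0m$. Young's inequality forces equality in (1.1), and
$$-\frac d{dt}\mathcal U(\mu_t)=S(\mu_t)|\dot\mu_t|=|\dot\mu_t|^p=S(\mu_t)^q\quad\text{a.e.}\tag{4.1}$$
We work on an arbitrary interval $[0,t_*]$, and let $Y$ be the image of the curve on it.

### Step 1. No singular part forms

Fix a concave nondecreasing $C^2$ function $T_1$ that is the identity on $[0,1]$ and constant on $[2,\infty)$. For $M\ge1$ put
$$T(s)=MT_1(s/M),\qquad\mathcal T(\mu)=\int T(\rho).$$
Choose $\Lambda=\Lambda(M)>0$ so that $\Lambda U+T$ is convex. For $\mu,\nu\in Y$, let $\lambda$ be given by Lemma 3.1. Applying (3.1) to $-T$ and to $\Lambda U+T$ gives
$$0\le\mathcal T(\lambda)-\mathcal T(\xi)\le\Lambda\big(\mathcal U(\xi)-\mathcal U(\lambda)\big),\qquad\xi\in\{\mu,\nu\}.\tag{4.2}$$
Hence, by (G), for $\varepsilon\le1$,
$$\mathcal T(\nu)-\mathcal T(\mu)\le\mathcal T(\lambda)-\mathcal T(\mu)\le C(1+S(\mu))(W(\mu,\nu)+3\varepsilon).\tag{4.3}$$
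Let $\varepsilon\to0$ and apply (AC) to $-\mathcal T$. This shows that $\mathcal T(\mu_t)$ is absolutely continuous. Call its derivative $\kappa(t)$.

Call $t$ *regular* if $\kappa(t)$ and $|\dot\mu_t|$ exist and (4.1) holds with finite values. At a regular $t$, let $\lambda_h$ be given by Lemma 3.1 for $(\mu_t,\mu_{t+h})$, with any $\varepsilon\le h^2$. As $h\downarrow0$,
$$\mathcal U(\mu_t)-\mathcal U(\lambda_h)\le hS(\mu_t)|\dot\mu_t|+o(h)=\mathcal U(\mu_t)-\mathcal U(\mu_{t+h})+o(h).$$
Thus $\mathcal U(\mu_{t+h})-\mathcal U(\lambda_h)\le o(h)$. By (4.2), $\mathcal T(\lambda_h)=\mathcal T(\mu_{t+h})+o(h)$, and therefore
$$0\le\mathcal T(\lambda_h)-\mathcal T(\mu_t)=h\kappa(t)+o(h).\tag{4.4}$$
So $\kappa\ge0$. Since $\mathcal T\le1$,
$$\int_0^{t_*}\kappa\,dt\le\delta_M:=1-\int T(f_0),\qquad\delta_M\to0\ \text{ as }M\to\infty.$$
Also $\int\rho_t\ge\mathcal T(\mu_t)\ge1-\delta_M$ for every $M$. Hence $\mu_t=\rho_tm$.

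The curve $\rho_t$ is continuous in $L^1$. Indeed, continuity of $\mathcal U(\mu_t)$ and lower semicontinuity of $\mathcal U$ give
$$0\le\int\Big[U(\rho_s)+U(\rho_t)-2U\Big(\frac{\rho_s+\rho_t}2\Big)\Big]\to0\qquad(s\to t).$$
Strict convexity gives convergence in measure, and Scheffé's lemma gives convergence in $L^1$.

### Step 2. A continuity inequality for the truncation

Put $w_t=T(\rho_t)$. We claim that, for $\varphi\in\mathcal D$ and $s<t$,
$$\int\varphi(w_t-w_s)\le\int_s^t\Big[\frac1p|\dot\mu_r|^p+\frac1q\int|D\varphi|^qw_r+\|\varphi\|_\infty\kappa(r)\Big]dr.\tag{4.5}$$

First let $\varphi$ be Lipschitz with $0\le\varphi\le A$. Use the notation of Lemma 3.1 for $\mu,\nu\in Y$. Since $T$ is concave and $0\le T'(\tau(x))\le T'(\tau(z))$, every bounded Borel $\psi\ge0$ satisfies
$$\int\psi\,(T(\bar\rho)-T(\tau))\le\int\psi\,T'(\tau)(\bar\rho-\tau)\le\mathbb E\big[|\psi(x)-\psi(z)|\,T'(\tau(z))\big].$$
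The same holds with $(\bar\sigma,y)$ in place of $(\bar\rho,x)$. Use the first inequality with $\psi=A-\varphi$ and the second with $\psi=\varphi$, and add them. Since $z\in\{x,y\}$ and $\int T(\bar\rho)\ge\mathcal T(\mu)$, we obtain
$$\int\varphi\,(T(\bar\sigma)-T(\bar\rho))\le\mathbb E\big[|\varphi(x)-\varphi(y)|\,T'(\tau(z))\big]+A\big(\mathcal T(\lambda)-\mathcal T(\mu)\big).\tag{4.6}$$
Let $\varepsilon\to0$ and use (4.3). The l.s.c. functional $-\int\varphi T(\rho)$ then satisfies the hypothesis of (AC). So $\int\varphi w_t$ is absolutely continuous.

To bound its derivative, fix $\delta>0$ and set
$$G(z)=\frac1\delta\int_\delta^{2\delta}\operatorname{Lip}(\varphi|_{B(z,r)})\,dr.$$
This function is bounded and continuous, and for $z\in\{x,y\}$,
$$|\varphi(x)-\varphi(y)|\le G(z)d(x,y)+A\delta^{-p}d(x,y)^p.$$
Since $sT'(s)^q\le T(s)$, the expectation in (4.6) is at most
$$(\mathbb E\,d^p)^{1/p}\Big(\int G^qT(\tau)\Big)^{1/q}+A\delta^{-p}\,\mathbb E\,d^p.$$

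Apply this to $(\mu_t,\mu_{t+h})$ at a regular $t$. Choose $\varepsilon\le h^2$ so small that averaging changes both densities by at most $h^2$ in $L^1$. Since $\lambda_h\to\mu_t$, (2.1) gives $\limsup_{h\to0}\int G^qT(\tau)\le\int G^qw_t$. Divide (4.6) by $h$, use (4.4), let $h\to0$, and then let $\delta\to0$:
$$\frac d{dt}\int\varphi w_t\le|\dot\mu_t|\Big(\int(\operatorname{lip}_a\varphi)^qw_t\Big)^{1/q}+A\kappa(t)\quad\text{a.e.}$$
Apply Young's inequality and integrate. By (S1), the result extends to $\varphi\in\mathcal D$ with $0\le\varphi\le A$.

For signed $\varphi$, apply it to $\varphi+\|\varphi\|_\infty$ and use $\int(w_t-w_s)=\int_s^t\kappa\,dr$. This proves (4.5).

### Step 3. Comparison with the heat flow

Fix $k\ge1$. Put $g_t=H_t(f_0\wedge k)$, so that $0\le g_t\le k$, and let $a=U''(k)$. Define $\eta$ by $\eta''(s)=\min\{s_+,1\}$ and $\eta=0$ on $(-\infty,0]$. We show that $\int\eta(g_t-\rho_t)$ is nonincreasing.

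Take $\chi\in C_c(0,\infty)$ with $0\le\chi\le1$. Let $Z''=\chi U''$, with $Z=0$ near infinity. Choose $M$ larger than $k$ and $\sup\operatorname{supp}\chi$, and put
$$V(w,g)=Z(w)-a\eta(g-w).$$
Then $V(w_t,g_t)=V(\rho_t,g_t)$. The same holds for the first and second derivatives of $V$, all of which vanish where $\rho_t\ge M$.

Fix $0<s<t<t_*$. By Lemma 2.2,
$$\int|Dw_r|^q\le(2M)^{p-1}F(\rho_r)\le(2M)^{p-1}S(\mu_r)^q.$$
Thus $|Dw|$ and $|Dg|$ lie in $L^q$ of space-time near $[s,t]$. Their measurability in time follows from (S2) and Pettis' theorem.

Write $u^h_r=\frac1h\int_r^{r+h}u_{r'}\,dr'$ for time averages. By (S2), $|Dw^h|\le|Dw|^h$ and $|Dg^h|\le|Dg|^h$. Set
$$\varphi_r=-Z'(w^h_r)-a\eta'(g^h_r-w^h_r).$$
This function is bounded independently of $M$ and $h$. By (2.2),
$$|D\varphi_r|\le\big|Z''(w^h)-a\eta''(g^h-w^h)\big|\,|Dw|^h+a\eta''(g^h-w^h)\,|Dg|^h.$$
Moreover,
$$-\frac d{dr}\int V(w^h_r,g^h_r)=\int\varphi_r\frac{w_{r+h}-w_r}h+a\int\eta'(g^h_r-w^h_r)\,\partial_rg^h_r.$$

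Bound the first term on the right by (4.5), and integrate over $[s,t]$. As $h\to0$, the averaged gradients converge in $L^q$, and $\partial_rg^h$ converges in $L^2$. The bounded coefficients converge in measure. Then let $M\to\infty$, which removes the error $C\delta_M$. With $\eta'$ and $\eta''$ evaluated at $g_r-\rho_r$, we get
$$\int V(\rho_s,g_s)-\int V(\rho_t,g_t)\le\int_s^t\Big[\frac1p|\dot\mu_r|^p+\frac1q\int Q_\chi+a\int\eta'\,\partial_rg_r\Big]dr,\tag{4.7}$$
where
$$Q_\chi=\rho\big(|Z''(\rho)-a\eta''||D\rho|+a\eta''|Dg|\big)^q.$$

Now let $\chi\uparrow1$. Where $\eta''>0$ we have $\rho<k$, so $0\le a\eta''\le U''(\rho)$ everywhere. Also $\rho\,U''(\rho)^{q-1}=1$ for $\rho>0$. Therefore $Q_\chi$ is dominated by the integrable function $C(U''(\rho)|D\rho|^q+|Dg|^q)$. On $\{\rho>0\}$, convexity of the $q$-th power bounds its limit:
$$\rho\big((U''-a\eta'')|D\rho|+a\eta''|Dg|\big)^q\le(U''-a\eta'')|D\rho|^q+a\eta''|Dg|^q.$$
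On $\{\rho=0\}$, both $Q_\chi$ and $|D\rho|$ vanish. Consequently
$$\lim_{\chi\uparrow1}\int Q_\chi\le F(\rho)+a\int\eta''\,(|Dg|^q-|D\rho|^q).\tag{4.8}$$

On the other hand, $-\partial_rg\in\partial\mathrm{Ch}(g)$. Together with (2.2) and $0\le\eta''\le1$, this gives
$$\int\eta'\,\partial_rg\le\mathrm{Ch}\big(g-\eta'(g-\rho)\big)-\mathrm{Ch}(g)\le\frac1q\int\eta''\,(|D\rho|^q-|Dg|^q).\tag{4.9}$$
The last terms of (4.8) and (4.9) cancel in (4.7). By Lemma 2.2 and (4.1), the limit of the right side of (4.7) is at most $\mathcal U(\mu_s)-\mathcal U(\mu_t)$.

On the left side,
$$\int Z(\rho_s)-\int Z(\rho_t)\to\mathcal U(\mu_s)-\mathcal U(\mu_t).$$
To see this, subtract from $Z$ its tangent line at $1$, which does not change the difference, and use monotone convergence. What remains of (4.7) is
$$\int\eta(g_t-\rho_t)\le\int\eta(g_s-\rho_s).$$

By $L^1$-continuity, the right side tends to $0$ as $s\to0$. Hence $\rho_t\ge H_t(f_0\wedge k)$. Letting $k\to\infty$ gives $\rho_t\ge H_tf_0$. Both sides have mass one, so they are equal. ∎

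**Corollary 4.1.** Identification holds if (G) holds and $S(\rho m)^q\le F(\rho)$ for every density of finite entropy.

*Proof.* Lemma 2.2 gives $S^q=F$. Lemma 2.1 then shows that the heat flow is dissipative. Apply Theorem 4. ∎

## 5. Proof of Theorem 1

By $K$-convexity [AGS1, §2.4], for $\mu$ of finite entropy,
$$S(\mu)=\sup_{\nu\ne\mu}\Big(\frac{\mathcal U(\mu)-\mathcal U(\nu)}{W(\mu,\nu)}+\frac K2W(\mu,\nu)\Big)_+.$$
So (G) holds and $S$ is l.s.c.

Let $\rho$ be a Lipschitz density bounded above and away from zero. Convexity of $U$ and the bound $U'(\rho)\le U'(\infty)$ give
$$\mathcal U(\rho m)-\mathcal U(\nu)\le\int U'(\rho)\,d(\rho m-\nu).$$
Lemma 2.3, applied to optimal plans, yields $S(\rho m)^q\le\int(\operatorname{lip}\rho)^q\rho^{1-p}$.

Next let $\rho\in\mathcal D$ be a density bounded away from zero. The approximations from (S1), normalised to mass one, converge in $W$ because $m\in\mathcal P_p$. Lower semicontinuity gives $S(\rho m)^q\le F(\rho)$.

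Approximation by $\rho^{[k]}$ extends this to all densities of finite entropy. Corollary 4.1 applies. ∎

## 6. Proof of Theorem 2

We may assume $N>q$. This is automatic if $p>2$, and if $p\le2$ we may increase $N$. Note also that $p\le5/2$.

Define the sharp maximal function
$$u^\#(x)=\sup_{B\ni x}\ r_B^{-1}\big(|u-u_B|\big)_B,$$
where $r_B$ is the radius of the ball $B$. We use the following results on complete doubling spaces with a $q$-Poincaré inequality; see also [HKST].

- The Poincaré inequality holds with some exponent smaller than $q$ (Keith–Zhong [KZ]). With the maximal theorem and (S1), this gives $\|u^\#\|_q\le C\||Du|\|_q$ for $u\in\mathcal D$.
- Lipschitz functions are dense in the Sobolev norm, and they satisfy $\operatorname{lip}u=|Du|$ a.e. (Cheeger [C]).

Telescoping over balls shows that, at each Lebesgue point $x\in B$,
$$|u(x)-u_B|\le C_0r_Bu^\#(x).\tag{6.1}$$
Hence $|u(x)-u(y)|\le Cd(x,y)(u^\#(x)+u^\#(y))$ at Lebesgue points. If both marginals of $\gamma$ are at most $Am$, Hölder's inequality gives
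$$\int|u(x)-u(y)|\,d\gamma\le CA^{1/q}\||Du|\|_q\|\gamma\|.\tag{6.2}$$

The main estimate concerns transport into regions of much lower density.

**Lemma 6.1.** Let $v\in\mathcal D$, and let $\beta:X\to(0,1]$ be Borel. Suppose that $\gamma$ has first marginal at most $m$ and second marginal at most $\beta m$. Suppose also that $v(x)=1$ and $v(y)=0$ for $\gamma$-a.e. $(x,y)$. Then
$$\int\beta(y)^{-1/N}d\gamma\le C\||Dv|\|_q\|\gamma\|.$$
For fixed $v$, the integral is $o(\|\gamma\|)$ as $\|\gamma\|\to0$, uniformly in $\beta$ and $\gamma$.

*Proof.* Put $h=v^\#$ and $c_0=1/(4C_0)$. Fix $t>0$. For $n\ge0$ let $r_n=(2^{-n}t)^{1/q}$ and $R_n=2^nr_n$. Then
$$2^n=t\,r_n^{-q}=t^{1-p}R_n^p.$$
Assign to each pair $(x,y)$ the integer $n$ with $2^{-(n+1)N}<\beta(y)\le2^{-nN}$. It suffices to bound $\int2^n\,d\gamma$. There are four cases.

*(i) $d(x,y)\ge R_n$.* These pairs contribute at most $t^{1-p}\|\gamma\|^p$.

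*(ii) $h(x)>c_0/r_n$.* Here $2^n\le Cth(x)^q$. The contribution is at most $Ct\int_{\{h>c_0/r_0\}}h^q$.

*(iii) $h(y)>c_0/R_n$.* By the bound on the second marginal, the contribution is at most
$$\sum_n2^{n-nN}m(h>c_0/R_n)\le Ct\sum_n2^{n(q-N)}\int_{\{h>c_0/R_n\}}h^q.$$

*(iv) All other pairs.* Put $B_j=B(x,2^jr_n)$ for $0\le j\le n$. Then $y\in B_n$. By (6.1), $v_{B_0}\ge3/4$ and $v_{B_n}\le1/4$. Hence $n\ge1$, and doubling gives
$$\sum_{j=1}^n\big(|v-v_{B_j}|\big)_{B_j}\ge1/C.$$
Fix $\epsilon>0$ with $(1+\epsilon)q<N$. Some term of this sum is at least $c_12^{-\epsilon j}$, for a fixed $c_1>0$. For that $j$,
$$B_j\subset E_{n,j}:=\{h\ge c_12^{-(1+\epsilon)j}/r_n\}.$$
The set $E_{n,j}$ therefore occupies a proportion at least $2^{(j-n)N}/C$ of the ball $B_n\ni y$. By the weak $(1,1)$ maximal inequality, all such $y$ lie in a set of measure at most $C2^{(n-j)N}m(E_{n,j})$. The contribution of case (iv) is thus at most
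$$C\sum_{j\ge1}2^{-jN}\sum_{n\ge0}2^nm(E_{n,j}).$$
On $E_{n,j}$ we have $2^n\le Ct2^{(1+\epsilon)qj}h^q$, and $E_{n,j}\subset E_{0,j}$. Summing the geometric series in $n$ pointwise bounds the last display by
$$Ct\sum_{j\ge1}2^{((1+\epsilon)q-N)j}\int_{E_{0,j}}h^q.$$

Together, the four cases give
$$\int\beta(y)^{-1/N}d\gamma\le2t^{1-p}\|\gamma\|^p+t\,\omega(t).$$
Here $\omega$ does not depend on $\beta$ or $\gamma$, and $\omega\le C\|h\|_q^q$. By dominated convergence, $\omega(t)\to0$ as $t\to0$.

Optimising in $t$ proves the first claim. For the second, take $t=A\|\gamma\|$, let $\|\gamma\|\to0$, and then let $A\to\infty$. ∎

### Proof of (1.2)

Let $\mu=\rho m$ and $\nu=\sigma m+\nu^s$ have finite entropy, with $F(\rho)<\infty$. Let $\gamma$ be an optimal plan.

There is $c\in(0,1)$ with $U'(cs)=U(s)/s$ for all $s>0$. Explicitly, $c=(3-p)^{1/(p-2)}$, or $c=1/e$ if $p=2$. Put $b=\max\{\rho,c\sigma\}$. With the convention $0\cdot U'(0)=0$,
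$$U(\rho)-U(\sigma)\le\rho U'(\rho)-\sigma U'(b).$$
If $b=\rho$, this is convexity. If $b=c\sigma$, it reads $U(\rho)\le\rho U'(\rho)$, which holds because $U(0)=0$. All terms are integrable, since also $\sigma U'(b)\ge U(\sigma)$.

Set $b=\infty$ on an $m$-null set carrying $\nu^s$. Either $\nu^s=0$ or $U'(\infty)=0$, so
$$\mathcal U(\mu)-\mathcal U(\nu)\le\int_{\{b(y)<\rho(x)\}}\big[U'(\rho(x))-U'(b(y))\big]d\gamma.\tag{6.3}$$
Note that $\nu\le c^{-1}bm$ on $\{b<\infty\}$. In particular, $b>0$ holds $\nu$-a.e.

We use Maz'ya's method of dyadic truncation. For $k\in\mathbb Z$, let $\gamma_k$ be the restriction of $\gamma$ to
$$\{b(y)<\rho(x),\ \ 2^k\le\rho(x)<2^{k+1}\}.$$
Let $F_k$ be the part of the integral $F(\rho)$ over $\{2^{k-1}<\rho<2^{k+1}\}$. Call a pair of level $k$ *near* if $b(y)>2^{k-1}$, and *far* otherwise.

*Near pairs.* Let $u_k=(\rho\vee2^{k-1})\wedge2^{k+1}$. Then $\||Du_k|\|_q\le C2^{k(p-1)/q}F_k^{1/q}$. Since $u_k(y)\le b(y)$, the integrand of (6.3) is at most $C2^{k(1-p)}(u_k(x)-u_k(y))$. Both marginals of the near part of $\gamma_k$ are at most $C2^km$. By (6.2), the contribution is at most
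$$C\,2^{k(1-p)}2^{k/q}2^{k(p-1)/q}F_k^{1/q}\|\gamma_k\|=CF_k^{1/q}\|\gamma_k\|.$$

*Far pairs.* Let $v_k=2^{1-k}(u_k\wedge2^k)-1$. Put $\beta=2^{-k}b$ on $\{0<b\le2^{k-1}\}$, and $\beta=1$ elsewhere. The far part of $\gamma_k$, multiplied by $c2^{-k-1}$, satisfies the hypotheses of Lemma 6.1 with $v=v_k$. Since $p-2\le1/N$, the integrand of (6.3) is at most
$$2^{k(2-p)}\int_{\beta(y)}^2s^{1-p}ds\le C2^{k(2-p)}\beta(y)^{-1/N}.$$
The contribution is therefore at most
$$C\,2^{k(3-p)}\cdot2^{-k+k(p-1)/q}F_k^{1/q}\cdot2^{-k/p}\|\gamma_k\|=CF_k^{1/q}\|\gamma_k\|.$$

Finally, $\sum_kF_k\le2F(\rho)$ and $\sum_k\|\gamma_k\|^p\le W(\mu,\nu)^p$. Hölder's inequality gives (1.2).

### Condition (G)

Let $S(\mu)<\infty$, where $\mu$ may have a singular part. Apply (1.2) to the densities of Lemma 2.2. Lower semicontinuity of $\mathcal U$ gives $\mathcal U(\mu)-\mathcal U(\nu)\le C'S(\mu)W(\mu,\nu)$.

### The bound $S^q\le F$

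Fix $\mu=\rho m$ as in (6.3), and let $w=W(\mu,\nu)\to0$. Fix $L\in\mathbb N$.

The levels $|k|>L$ contribute at most $C(\sum_{|k|>L}F_k)^{1/q}w$ to (6.3). By the second claim of Lemma 6.1, the far pairs with $|k|\le L$ contribute $o(w)$.

The remaining part of $\gamma$ has both marginals at most $C_Lm$. On it, the integrand is at most $\varphi(x)-\varphi(y)$, where
$$\varphi=U'\big((\rho\vee2^{-L-1})\wedge2^{L+1}\big)\in\mathcal D,\qquad\int|D\varphi|^q\rho\le F(\rho).$$
Choose a Lipschitz $\psi$ with $\||D(\varphi-\psi)|\|_q\le\varepsilon$. Apply (6.2) to $\varphi-\psi$. Apply Lemma 2.3 to $\psi$, with $\alpha=\rho1_{\{\rho<2^{L+1}\}}m$. Since $\operatorname{lip}\psi=|D\psi|$ a.e., this part contributes at most $(F(\rho)^{1/q}+C_L\varepsilon+o(1))w$.

Divide by $w$, and let $w\to0$, then $\varepsilon\to0$, then $L\to\infty$. We obtain $S(\mu)\le F(\rho)^{1/q}$. Corollary 4.1 completes the proof. ∎

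## 7. Proof of Theorem 3

Here $U'(s)=-s^{2-p}/(p-2)$. Thus $U$ is decreasing, and singular parts do not contribute to $\mathcal U$. Choose $\theta$ slightly smaller than $1-1/n$, so that
$$\theta>\max\{3-p,0\},\qquad p\theta>n(1-\theta)>1.$$
Then
$$0\le U(s)-U(s+t)\le C_1t^\theta\qquad(s\ge\tfrac12,\ t\ge0).\tag{7.1}$$

The first lemma shows that finitely many atoms add nothing to the slope.

**Lemma 7.1.** Let $\mu=\rho m+\alpha\in\mathcal P_p$, where $\rho\ge\frac12$ is Lipschitz and $\alpha$ has finite support. Then $S(\mu)^q\le\int|\nabla\rho|^q\rho^{1-p}$.

*Proof.* Let $\gamma$ be an optimal plan from $\mu$ to $\nu\neq\mu$, and put $w=\|\gamma\|$. Split $\nu=\nu_1+\nu_2$ into the parts coming from $\rho m$ and from $\alpha$. Let $\sigma_1,\sigma_2$ be the densities of their absolutely continuous parts.

At a fixed point, let $\tilde U\le U$ agree with $U$ on $[\rho,\infty)$ and with its tangent line at $\rho$ on $[0,\rho]$. By (7.1) and boundedness of $\rho$, we have $\tilde U(s)-\tilde U(s+t)\le Ct^\theta$ for all $s,t\ge0$. Hence
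$$U(\rho)-U(\sigma_1+\sigma_2)\le U'(\rho)(\rho-\sigma_1)+C\sigma_2^\theta.$$
Since $U'\le0$,
$$\mathcal U(\mu)-\mathcal U(\nu)\le\int U'(\rho)\,d(\rho m-\nu_1)+C\int\sigma_2^\theta.$$
Lemma 2.3 bounds the first term as required.

For the second term, let $\delta$ be the distance to $\operatorname{supp}\alpha$. Then $\int\sigma_2(1+(\delta/w)^p)\le2$. Hölder's inequality gives
$$\int\sigma_2^\theta\le2^\theta\Big(\int\big(1+(\delta/w)^p\big)^{-\theta/(1-\theta)}\Big)^{1-\theta}\le Cw^{n(1-\theta)}=o(w).\qquad∎$$

Call a density *$j$-uniform* if it gives equal mass to all dyadic cubes of side $2^{-j}$.

**Lemma 7.2.** If $g$ is $j$-uniform, there is a $1$-Lipschitz curve from $gm$ to $m$, defined on an interval of length $C2^{-j}$, with the following property. At a.e. time it equals $ugm$ or $um$, for some $u\in[0,1)$, plus a finitely supported measure.

*Proof.* We join the uniform measure on the centres of the cubes of side $2^{-j}$ to $gm$. Reversing this curve, and following it by the curve for $g=1$, proves the lemma.

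Order the half-open dyadic intervals $I\subset[0,1)$ by left endpoint, breaking ties by decreasing length. If $|I|=2^{-i}$, put $\ell_I=\sqrt n\,2^{-j-i-i/p}$. Give $I$ the open time window of length $\ell_I$ that begins at $\sum_{J\prec I}\ell_J$. The windows are disjoint and have full measure in an interval of length $\sum_I\ell_I=C2^{-j}$.

Label particles by pairs $(\xi,y)$, where $\xi$ is uniform in $[0,1)$ and $y$ is independent with law $gm$. Let $c_i(y)$ be the centre of the dyadic cube of side $2^{-j-i}$ containing $y$. During the window of the interval of length $2^{-i}$ containing $\xi$, the particle moves at constant speed from $c_i(y)$ to $c_{i+1}(y)$. It rests at all other times, and stays at $y$ after all its windows.

During the window of $I$, with $|I|=2^{-i}$, the $L^p$ norm of the speed is at most $2^{-i/p}\sqrt n\,2^{-j-i}/\ell_I=1$. So the law of the position is a $1$-Lipschitz curve.

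During this window, the particles with $\xi<\inf I$ have arrived, and they contribute $(\inf I)gm$. All other particles have used only windows of intervals containing $I$. They therefore occupy finitely many points. ∎

**Lemma 7.3.** For every $j$ and $\varepsilon>0$, there is a Lipschitz $j$-uniform density $g$ with
$$\int g^\theta\le\varepsilon,\qquad\int|\nabla(ug)|^q(\tfrac12+ug)^{1-p}\le1\quad\text{for all }u\in[0,1].$$

*Proof.* Let $\delta$ be the distance to the centres of the cubes of side $2^{-j}$. Take $g=A(1-\delta/r)_+^L$, with $L$ large, $r$ small and normalising constant $A=C_{j,L}r^{-n}$. Then $\int g^\theta\to0$ as $r\to0$.

We have $|\nabla(ug)|\le Lr^{-1}A^{1/L}(ug)^{1-1/L}$. So the second integral is at most
$$C_{j,L}\,r^{n-q}A^{\max\{q/L,\ q+1-p\}}.$$
This tends to zero with $r$. Indeed, $n-q-nq/L>0$ for large $L$, and
$$n-q-n(q+1-p)=q\big(n(p-2)-1\big)>0.\qquad∎$$

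### The curve

Put $a_k=2^{-k-1}$ for $k\ge1$. Fix $\varepsilon>0$ with $(p-2)^{-1}-2C_1\varepsilon>2\varepsilon$. We choose Lipschitz densities $g_k$ recursively, and set
$$R_k=\tfrac12+a_k+\sum_{i<k}a_ig_i,\qquad f_0=\tfrac12+\sum_{i\ge1}a_ig_i.$$
The function $f_0$ is a density of finite entropy.

*Stage $k$* is the curve $\mu_t=R_km+a_k\nu_t$, where $\nu_t$ is the curve of Lemma 7.2 from $g_km$ to $m$, rescaled to last a time $t_k$. Here $g_k$ is the $j_k$-uniform density of Lemma 7.3 with $\int g_k^\theta\le\varepsilon a_k$. By Lemmas 7.1–7.3, the integral in (1.1) over stage $k$ is at most
$$C2^{-pj_k}t_k^{1-p}+Ct_k\big(1+\operatorname{Lip}(R_k)^q\big),$$
with $C=C(n,p)$. Given $g_1,\dots,g_{k-1}$, first choose $t_k\le2^{-k}$ and then $j_k$ so that this is at most $\varepsilon a_k$. Then choose $g_k$.

Since $R_{k+1}+a_{k+1}=R_k+a_kg_k$, stage $k+1$ ends where stage $k$ begins. Run the stages in the order $\dots,3,2,1$. Afterwards stay at $m$, where $S=0$. As $t\downarrow0$, the curve converges to $f_0m$ in total variation. Its speed lies in $L^p$, so it is absolutely continuous.

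At a.e. time of stage $k$, the density is at least $R_k$, so $\mathcal U(\mu_t)\le\int U(R_k)$. By lower semicontinuity, this holds throughout the stage. On the other hand, (7.1) and convexity give
$$\mathcal U(f_0m)\ge\int U(R_k-a_k)-C_1\sum_{i\ge k}\int g_i^\theta\ge\int U(R_k)+a_k\int|U'(R_k)|-2C_1\varepsilon a_k.$$
Since $\int R_k\le1$, Jensen's inequality gives $\int|U'(R_k)|\ge(p-2)^{-1}$. Thus, throughout stage $k$,
$$\mathcal U(f_0m)-\mathcal U(\mu_t)>2\varepsilon a_k=\sum_{i\ge k}\varepsilon a_i.$$
The right side bounds the integral in (1.1) up to the end of stage $k$. So (1.1) holds strictly for every $t>0$.

At a.e. time of each stage, $\mu_t$ has atoms, so (c) fails. By Young's inequality, strict inequality in (1.1) also shows that $S$ is not a strong upper gradient. For $p\le2+1/n$, Theorem 2 applies to the cube with $N=n$. ∎
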